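\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{A power saving for the Tur\'an number of bipartite graphs with no $K_{2,t-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ex}{ex}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, and later Alon, Krivelevich and Sudakov, showed that $\ex(n,H)=O(n^{2-1/t})$ whenever $H$ is bipartite and the degrees on one side of $H$ are at most $t$. Conlon and Lee conjectured that the exponent can be lowered as soon as $H$ is $K_{t,t}$-free, and Sudakov and Tomon obtained the bound $o(n^{2-1/t})$ for such graphs. We prove the conjecture for every $t\geq 4$ and every $K_{2,t-1}$-free graph $H$. More generally, it is enough that no two vertices of degree $t$ on the bounded side have $t-1$ common neighbors. The main tool is a sparse counting lemma with polynomially small error, which takes the place of the hypergraph removal lemma.
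\end{abstract}

\section{Introduction}

For a graph $H$, let $\ex(n,H)$ be the largest size of an $H$-free graph of order $n$. When $H$ is bipartite, even the exponent of this function is rarely known. One of the few general upper bounds is the following extension of the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54}, due to F\"uredi \cite{F91} and to Alon, Krivelevich and Sudakov \cite{AKS03}.

\begin{theorem}\label{thm:AKS}
If $H$ is bipartite and the degrees on one side of $H$ are at most $t$, then $\ex(n,H)=O(n^{2-1/t})$.
\end{theorem}

Norm graphs \cite{ARS99,KRS96} show that the exponent is correct when $H$ contains $K_{s,t}$ with $s>(t-1)!$. Conlon and Lee \cite{CL21} proposed that complete bipartite subgraphs are the only reason for Theorem \ref{thm:AKS} to be tight.

\begin{conjecture}\label{conj:CL}
Let $t\geq 2$, and suppose that the graph $H$ in Theorem \ref{thm:AKS} is $K_{t,t}$-free. Then $\ex(n,H)=O(n^{2-1/t-\mu})$ for some $\mu=\mu(H)>0$.
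\end{conjecture}

They proved the case $t=2$, which was a question of Erd\H{o}s, and Janzer \cite{J19} improved their value of $\mu$. For general $t$, Conlon, Janzer and Lee \cite{CJL21} proved the weaker bound $o(n^{2-1/t})$ when $H$ is $K_{2,2}$-free, and conjectured it when $H$ is $K_{2,t}$-free. Sudakov and Tomon \cite{ST20} established this bound for all $K_{t,t}$-free graphs. Their argument rests on the hypergraph removal lemma, whose bounds are not polynomial, so it does not lower the exponent.

The power savings in the literature for $t\geq 3$ concern graphs with special structure. To describe them, define the \emph{subdivision} $\mathcal{H}'$ of a hypergraph $\mathcal{H}$ to be its vertex--edge incidence graph. Conjecture \ref{conj:CL} is known for the subdivision of the complete $t$-uniform hypergraph on $t+1$ vertices, and for subdivisions of $t$-partite hypergraphs, even with each edge repeated $t-1$ times \cite{CJL21,CL21,ST20}. Janzer and Sudakov \cite{JS24} proved it for regular Sidorenko graphs with enough reflection symmetry, which include hypercubes and bipartite Kneser graphs.

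We prove the conjecture under a purely local condition on $H$.

\begin{theorem}\label{thm:main}
Let $t\geq 4$, and let $H$ be a bipartite graph with a vertex class $Y$ in which all degrees are at most $t$. Suppose that any two vertices of $Y$ of degree exactly $t$ have at most $t-2$ common neighbors. Then $\ex(n,H)=O(n^{2-1/t-\mu})$ for some $\mu=\mu(H)>0$.
\end{theorem}

Nothing is assumed about the vertices of $Y$ of smaller degree, or about the degrees and codegrees in the other class. In particular, $H$ may contain $K_{s,t-1}$ for any $s$. Two special cases are worth recording.

\begin{corollary}\label{cor:main}
For $t\geq 4$, Conjecture \ref{conj:CL} holds for every $K_{2,t-1}$-free graph. It also holds for the subdivision of every $t$-uniform hypergraph in which each set of $t-1$ vertices lies in at most one edge.
\end{corollary}

The hypergraphs in Corollary \ref{cor:main} include all Steiner systems with blocks of size $t$, and they can have $\Theta(k^{t-1})$ edges on $k$ vertices. Theorem \ref{thm:main} does not settle the whole conjecture. It leaves out $t=3$, and graphs in which two vertices of $Y$ of degree $t$ share $t-1$ or $t$ neighbors. We also do not compute $\mu$.

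\section{The extremal number of $K_{2,t-1}$-free bipartite graphs}

\subsection{Preliminaries}

We write $N(S)$ for the common neighborhood of a set or tuple $S$ of vertices. If $\ba=(a_1,\dots,a_k)$ and $S\subset[k]$, then $\ba_S=(a_i)_{i\in S}$. The first lemma is Lemma 6 of \cite{ST20}.

\begin{lemma}\label{lem:regular}
Let $0<c<10^{-4}$ and $1/2\leq\alpha<1$, and let $N$ be large in terms of $c$ and $\alpha$. Every graph with $N$ vertices and at least $cN^{1+\alpha}$ edges has a bipartite subgraph with both classes of size $n\geq\frac12N^{(\alpha-\alpha^2)/(4+4\alpha)}$, with at least $\frac{c}{10}n^{1+\alpha}$ edges, and with maximum degree less than $n^{\alpha}$.
\end{lemma}

The second is a standard form of dependent random choice, see \cite{FS11}.

\begin{lemma}\label{lem:DRC}
Consider a bipartite graph of density at least $\delta$ between sets $\Omega$ and $Z$, where $|Z|\leq n$, and let $L$ be a positive integer. There is a set $U\subset Z$ with $|U|\geq\delta^L|Z|-1$ in which any two vertices have at least $n^{-2/L}|\Omega|$ common neighbors.
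\end{lemma}

\begin{proof}
The common neighborhood of $L$ independent random vertices of $\Omega$ has expected size at least $\delta^L|Z|$. The expected number of pairs in it with too few common neighbors is at most $\binom n2n^{-2}<1$. Delete a vertex from each such pair.
\end{proof}

\paragraph{Asymptotic notation.}
We will work with a sequence of counterexamples, whose orders $n$ tend to infinity. Every number, set and function below is allowed to vary along the sequence, unless it is called \emph{fixed}. The graph $H$ and the parameters $t,k,h,j$ are fixed. To avoid passing to subsequences, we take a non-principal ultrafilter on the index set, and all assertions are meant to hold on a set of indices in this ultrafilter.

We write $z\lesssim z'$ if $z\leq n^{\epsilon}z'$ for every fixed $\epsilon>0$. We call $z$ \emph{negligible} if $|z|\leq n^{-\eta}$ for some fixed $\eta>0$. Thus a non-negative quantity $z$ is either negligible or satisfies $z\gtrsim 1$. An estimate of this kind that holds for every choice of an object from some family holds uniformly over the family, since we may choose the worst object for each index.

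\begin{lemma}\label{lem:select}
Let $q>1$ be fixed. Let $\zeta$ and $\xi$ be non-negative functions on a finite measure space of total mass $W\lesssim1$, with $\|\zeta\|_1\gtrsim1$, $\|\zeta\|_q\lesssim1$ and $\|\xi\|_1\lesssim1$. Then there is a set of measure $\gtrsim1$ on which $\min\zeta\gtrsim1$ and $\max\xi\lesssim1$.
\end{lemma}

\begin{proof}
Put $\delta=\|\zeta\|_1$. By H\"older's inequality, a set of measure $\beta$ contributes at most $\|\zeta\|_q\beta^{1-1/q}$ to the integral of $\zeta$. So by Markov's inequality, $\{\xi>M\}$ contributes at most $\delta/4$ for a suitable $M\lesssim1$. The set $\{\zeta<\delta/(4W)\}$ also contributes at most $\delta/4$. The remaining points contribute at least $\delta/2$, so they have measure $\gtrsim1$.
\end{proof}

\paragraph{Systems.}
A \emph{system} is a triple $(X,A,\nu)$, where $X$ and $A$ are finite sets with positive weights and $\nu:X\times A\to[0,n]$. Integrals, inner products and $L^q$ norms refer to these weights, which need not sum to $1$. For $\ba\in A^s$ and $x,y\in X$, put
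$$\nu(x,\ba)=\prod_{i=1}^s\nu(x,a_i),\qquad w_s(\ba)=\int\nu(x,\ba)\,dx,\qquad \kappa(x,y)=\int\nu(x,a)\nu(y,a)\,da .$$
If $F$ is a bipartite graph with ordered classes, its \emph{density} $d(F)$ is the integral of $\prod_{ii'\in E(F)}\nu(x_i,a_{i'})$, where the first class ranges over $X$ and the second over $A$. For example,
$$d(K_{r,s})=\|w_s\|_r^r\qquad\text{and}\qquad d(K_{2,s})=\|\kappa\|_s^s .$$
The system is \emph{$r$-tame} if $d(F)\lesssim1$ for every subgraph $F$ of $K_{r,r}$. Taking $F$ to be a single vertex, we see that $X$ and $A$ then have total mass $\lesssim1$.

A function $U:X\times A\to\mathbb{R}$ has a singular value decomposition $U=\sum_i\sigma_i\,e_i\otimes e_i'$, where $(e_i)$ and $(e_i')$ are orthonormal in $L^2(X)$ and $L^2(A)$. Let $U_\tau$ be the sum of the terms with $\sigma_i>\tau$. The Schatten norms $\|U\|_{S_r}=(\sum_i\sigma_i^r)^{1/r}$ satisfy H\"older's inequality, and $\|U\|_{S_2}=\|U\|_2$. If $|U|\leq\nu$, then $\|U\|_{S_4}^4\leq d(K_{2,2})$. Hence, in a $2$-tame system,
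\begin{equation}\label{eq:schatten}
\|U\|_{S_4}\lesssim1,\qquad \|U_\tau\|_2\lesssim\tau^{-1},\qquad \|U_\tau\|_{S_{4/3}}\lesssim\tau^{-2}.
\end{equation}

\subsection{Overview of the proof}

Let $G$ be an $H$-free bipartite graph with classes $X$ and $A$ of size $n$ and with $n^{2-1/t-o(1)}$ edges. Let $[k]$ be the class of $H$ other than $Y$, and call the neighborhoods of the vertices of $Y$ of degree $t$ the \emph{faces}. We look for $\ba\in A^k$ such that $\ba_S$ has a common neighbor for every face $S$, and these neighbors are distinct. A tuple inside one neighborhood $N(x)$ has the first property but may lack the second. We will smooth out the distribution $w_k$ of these degenerate tuples to get a function $\lambda$ on $A^k$ that is spread over a set of density $n^{-o(1)}$, and then show that the faces can be imposed on $\lambda$ one at a time.

The starting point is that $G$ has only $O(n^t)$ copies of $K_{t,t}$, so its normalized adjacency function is $t$-tame. In Section \ref{sec:spectral} we show that in a $4$-tame system, polynomially small singular values make a polynomially small contribution to the number of $4$-cycles. The reason is that a large contribution at scale $\sigma$ would force, by entrywise squaring, a large contribution below $\sigma^{3/2}$. Recursions of this type, for graphs whose least eigenvalue is small in absolute value, appear in the work of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}.

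In Section \ref{sec:local} we deduce that a function of $j\leq t-2$ vertices which is structured on many neighborhoods is structured on the whole of $A$. We use the Cauchy--Schwarz and dual function arguments familiar from hypergraph regularity \cite{G07} and sparse counting lemmas \cite{CFZ14}. The important feature is that each step of the induction uses up one vertex from each side of $K_{t,t}$. Repeatedly doubling vertices of $A$, as is usually done, would only reach $j\leq t/2$.

Finally, the bound on $K_{t,t}$ controls only the first $t$ moments of the codegrees, while bounding $\lambda$ requires about $2k$ of them. We deal with this by showing that if pairs of large codegree are common at every scale, then $H$ can be embedded directly.

\subsection{Small singular values}\label{sec:spectral}

\begin{lemma}\label{lem:spectral}
Let $(X,A,\nu)$ be a $4$-tame system, let $|U|\leq\nu$, and let $c>0$ be fixed. Then $\|U-U_{n^{-c}}\|_{S_4}$ is negligible.
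\end{lemma}

\begin{proof}
Call $c$ \emph{bad} if the conclusion fails for some $U$. Since $\|U\|_2^2\leq n\,d(K_{1,1})\lesssim n$, the singular values that are at most $1/n$ contribute $\lesssim 1/n$ to $\|U\|_{S_4}^4$. So no $c\geq1$ is bad, and it is enough to show that if $c$ is bad, then so is $3c/2$.

Suppose that $U=\sum_i\sigma_i\,e_i\otimes e_i'$ witnesses that $c$ is bad. By the pigeonhole principle, there is $\sigma\in[1/n,n^{-c}]$ such that the set $I=\{i:\sigma/2<\sigma_i\leq\sigma\}$ satisfies $\sum_{i\in I}\sigma_i^4\gtrsim1$. By \eqref{eq:schatten}, $|I|\lesssim\sigma^{-4}$. Put
$$V=\sum_{i\in I}\sigma_i^3\,e_i\otimes e_i',$$
and let $V^2$ be its entrywise square. We have $\langle U,V\rangle=\sum_{i\in I}\sigma_i^4$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:square}
\langle\nu,V^2\rangle\geq\frac{\langle U,V\rangle^2}{d(K_{1,1})}\gtrsim1.
\end{equation}

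Next we bound $V^2$. For a quadruple $\bi=(i_1,\dots,i_4)$, write
$$\sigma_{\bi}=\prod_l\sigma_{i_l},\qquad E_{\bi}=\int\prod_le_{i_l}(x)\,dx,\qquad E'_{\bi}=\int\prod_le'_{i_l}(a)\,da .$$
Summing over all quadruples, we get
$$\sum_{\bi}\sigma_{\bi}^2E_{\bi}^2=\iint\Big(\int U(x,a)U(y,a)\,da\Big)^4dx\,dy\leq d(K_{2,4})\lesssim1,$$
and in the same way $\sum_{\bi}\sigma_{\bi}^2(E'_{\bi})^2\leq d(K_{4,2})\lesssim1$. Therefore
$$\|V^2\|_2^2=\sum_{\bi\in I^4}\sigma_{\bi}^3E_{\bi}E'_{\bi}\leq\sigma^4\sum_{\bi}|\sigma_{\bi}E_{\bi}|\,|\sigma_{\bi}E'_{\bi}|\lesssim\sigma^4 .$$
The rank of $V^2$ is at most $|I|^2\lesssim\sigma^{-8}$, and hence $\|V^2\|_{S_{4/3}}\lesssim(\sigma^{-8})^{1/4}\|V^2\|_2\lesssim1$.

Take $\tau=\sigma^{3/2}$. By \eqref{eq:schatten}, $|\langle\nu_\tau,V^2\rangle|\lesssim\tau^{-1}\sigma^2=\sigma^{1/2}$, which is negligible. So \eqref{eq:square} implies
$$1\lesssim\langle\nu-\nu_\tau,V^2\rangle\leq\|\nu-\nu_\tau\|_{S_4}\|V^2\|_{S_{4/3}}\lesssim\|\nu-\nu_\tau\|_{S_4}.$$
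As $\tau\leq n^{-3c/2}$, the function $\nu$ witnesses that $3c/2$ is bad.
\end{proof}

\subsection{From local to global structure}\label{sec:local}

Let $j\geq2$. A \emph{cylinder product} on $A^j$ is a product of $j$ functions $A^j\to[-1,1]$, the $l$-th of which does not depend on the $l$-th coordinate. Cylinder products are closed under multiplication and change of sign. For $g:A^j\to\mathbb{R}$, let $\|g\|_\square$ be the maximum of $\langle g,f\rangle$ over all cylinder products $f$. A \emph{local mixture} is a function
$$D(\ba)=\int\nu(x,\ba)f_x(\ba)\,dx,$$
where each $f_x$ is a cylinder product. Note that $|D|\leq w_j$.

\begin{lemma}\label{lem:local}
Let $j\geq2$, let $(X,A,\nu)$ be a $(j+2)$-tame system, and let $D$ be a local mixture on $A^j$. If $\|g\|_2\lesssim1$ and $|\langle g,D\rangle|\gtrsim1$, then $\|g\|_\square\gtrsim1$.
\end{lemma}

\begin{proof}
We first arrange that, for some $M\lesssim1$,
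\begin{equation}\label{eq:lines}
\int g(\ba)^2\,da_l\leq M\qquad\text{for every $l$ and all values of the other coordinates.}
\end{equation}
The set of points at which \eqref{eq:lines} fails for some $l$ has measure $\lesssim1/M$, and $\|D\|_4^4\leq d(K_{4,j})\lesssim1$. So by H\"older's inequality, setting $g$ to zero on this set changes $\langle g,D\rangle$ by $\lesssim M^{-1/4}$. For a suitable $M\lesssim1$, we still have $|\langle g,D\rangle|\gtrsim1$. We have multiplied $g$ by a cylinder product, so $\|g\|_\square$ has not increased.

We use induction on $j$. If $j=2$, then $D(a,b)=\int U(x,a)U'(x,b)\,dx$ with $|U|,|U'|\leq\nu$, which we write as $D=U^*U'$. Let $\tau=n^{-c}$ with $c>0$ fixed. By Lemma \ref{lem:spectral} and \eqref{eq:schatten}, the quantity $\|(U-U_\tau)^*U'\|_2\leq\|U-U_\tau\|_{S_4}\|U'\|_{S_4}$ is negligible, while
$$\|U_\tau^*U'\|_{S_1}\leq\|U_\tau\|_{S_{4/3}}\|U'\|_{S_4}\lesssim\tau^{-2}.$$
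Thus the largest singular value $\sigma$ of $g$ satisfies $\sigma\gtrsim n^{-2c}$. Since $c$ is arbitrary, $\sigma\gtrsim1$. By \eqref{eq:lines}, the two corresponding singular functions are bounded by $\sqrt M/\sigma$. Hence $\|g\|_\square\geq\sigma^3/M\gtrsim1$.

Now let $j\geq3$, and write $\ba=(\bb,u)$ with $\bb\in A^{j-1}$. We can factor $f_x(\bb,u)$ as $f'_x(\bb)f_{x,u}(\bb)$, where $|f'_x|\leq1$ and each $f_{x,u}$ is a cylinder product on $A^{j-1}$. Define
$$R(x,\bb)=\int\nu(x,u)g(\bb,u)f_{x,u}(\bb)\,du,\qquad \Xi(\bb)=\int\nu(x,\bb)R(x,\bb)^2\,dx .$$
By the Cauchy--Schwarz inequality, $\|\Xi\|_1\geq\langle g,D\rangle^2/d(K_{1,j-1})\gtrsim1$. On the other hand, expanding the square and using \eqref{eq:lines}, we get
$$\Xi(\bb)\leq\iint|g(\bb,u)g(\bb,v)|\,w_{j+1}(\bb,u,v)\,du\,dv\leq M\|w_{j+1}(\bb,\cdot,\cdot)\|_2 .$$
So $\|\Xi\|_2\lesssim1$, and consequently $\|\Xi\|_1\lesssim1$.

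\medskip
\noindent\emph{Step 1: introducing a second vertex of $X$.}
The function
$$D'(\bb,v)=\int\nu(x,\bb)\nu(x,v)R(x,\bb)f_{x,v}(\bb)\,dx$$
satisfies $\langle g,D'\rangle=\|\Xi\|_1$, so $\|D'\|_2\gtrsim1$. Put
$$P_{x,y}(\bb)=\nu(x,\bb)\nu(y,\bb)R(x,\bb)R(y,\bb).$$
Expanding $\|D'\|_2^2$, and using that $f_{x,v}f_{y,v}$ is a cylinder product for each $v$, we find that
$$\iint\kappa(x,y)\|P_{x,y}\|_\square\,dx\,dy\gtrsim1 .$$
We have $\|P_{x,y}\|_\square\leq\|P_{x,y}\|_1$. Apply the Cauchy--Schwarz inequality with respect to the measure $\nu(x,\bb)\nu(y,\bb)\,dx\,dy\,d\bb$, in which $R(x,\bb)R(y,\bb)$ has $L^2$ norm $\|\Xi\|_2$ and $\kappa^3$ has integral $d(K_{2,j+2})$. It shows that the pairs with $\kappa(x,y)>M'$ contribute at most $\|\Xi\|_2\,(d(K_{2,j+2})/M')^{1/2}$ to the last display. With a suitable $M'\lesssim1$, we conclude that $\iint\|P_{x,y}\|_\square\,dx\,dy\gtrsim1$. In other words, there are cylinder products $\beta_{x,y}$ on $A^{j-1}$ such that
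\begin{equation}\label{eq:beta}
\iiint\nu(x,\bb)\nu(y,\bb)R(x,\bb)R(y,\bb)\beta_{x,y}(\bb)\,d\bb\,dx\,dy\gtrsim1 .
\end{equation}

\medskip
\noindent\emph{Step 2: induction in a link.}
For $u\in A$ and $y\in X$, the \emph{link} of $(u,y)$ is the system obtained by multiplying the weight of each $x\in X$ by $\nu(x,u)$ and the weight of each $a\in A$ by $\nu(y,a)$, and discarding points of weight zero. We do not require $\nu(y,u)>0$. Substituting the definition of $R(x,\bb)$ into \eqref{eq:beta} gives
$$\iint\langle g_{u,y},D_{u,y}\rangle\,du\,dy\gtrsim1,$$
where the inner product is taken in the link, and
$$g_{u,y}(\bb)=g(\bb,u)R(y,\bb),\qquad D_{u,y}(\bb)=\int\nu(x,u)\nu(x,\bb)f_{x,u}(\bb)\beta_{x,y}(\bb)\,dx .$$
The function $D_{u,y}$ is a local mixture in the link. Throughout this step, norms of $g_{u,y}$ and $D_{u,y}$ are taken in the link.

Let $d_{u,y}(F)$ be the density of $F$ in the link. If $F\subset K_{j+1,j+1}$, then $\iint d_{u,y}(F)\,du\,dy$ is the density of a subgraph of $K_{j+2,j+2}$ in the original system, so it is $\lesssim1$. In particular, writing $m_y=\int\nu(y,a)\,da$, the integrals of $\|D_{u,y}\|_4^4\leq d_{u,y}(K_{4,j-1})$ and of $m_y^j$ over $(u,y)$ are $\lesssim1$. By \eqref{eq:lines}, also
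$$\iint\|g_{u,y}\|_2^2\,du\,dy\leq M\|\Xi\|_1\lesssim1 .$$
Now put
$$\zeta(u,y)=|\langle g_{u,y},D_{u,y}\rangle|,\qquad \xi(u,y)=\|g_{u,y}\|_2^2+\sum_{F\subset K_{j+1,j+1}}d_{u,y}(F).$$
We have $\zeta\leq\|g_{u,y}\|_2\|D_{u,y}\|_4\,m_y^{(j-1)/4}$, so $\|\zeta\|_q\lesssim1$ for $\frac1q=\frac12+\frac14+\frac{j-1}{4j}<1$. Lemma \ref{lem:select} gives a set of pairs $(u,y)$ of measure $\gtrsim1$ on which the hypotheses of the present lemma hold uniformly, with $j-1$ in place of $j$. By induction, $\iint\|g_{u,y}\|_\square\,du\,dy\gtrsim1$. So there are cylinder products $\gamma_{u,y}$ on $A^{j-1}$ such that
\begin{equation}\label{eq:gamma}
\iint\nu(y,\bb)R(y,\bb)\Big(\int g(\bb,u)\gamma_{u,y}(\bb)\,du\Big)d\bb\,dy\gtrsim1 .
\end{equation}

\medskip
\noindent\emph{Step 3: induction in the original system.}
There is no factor $\nu(y,u)$ in \eqref{eq:gamma}, so $u$ can now be doubled without passing to a link. Since $\|\Xi\|_1\lesssim1$, the Cauchy--Schwarz inequality gives $\iint\langle g'_{u,v},D'_{u,v}\rangle\,du\,dv\gtrsim1$, where
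$$g'_{u,v}(\bb)=g(\bb,u)g(\bb,v),\qquad D'_{u,v}(\bb)=\int\nu(y,\bb)\gamma_{u,y}(\bb)\gamma_{v,y}(\bb)\,dy .$$
Here $D'_{u,v}$ is a local mixture in the original system, and $\|D'_{u,v}\|_2\leq\|w_{j-1}\|_2\lesssim1$. Moreover, $\iint\|g'_{u,v}\|_2^2\,du\,dv\leq M\|g\|_2^2\lesssim1$. Lemma \ref{lem:select} with $q=2$ and the induction hypothesis give $\iint\|g'_{u,v}\|_\square\,du\,dv\gtrsim1$. So there are cylinder products $\gamma'_{u,v}$ on $A^{j-1}$ for which the function
$$\psi(\bb,v)=\int g(\bb,u)\gamma'_{u,v}(\bb)\,du$$
satisfies $\langle g,\psi\rangle\gtrsim1$. Hence $\|\psi\|_2\gtrsim1$. By \eqref{eq:lines} we have $\|\psi\|_\infty\lesssim1$, and so $\|\psi\|_1\gtrsim1$. For each $v$, the function $(\bb,u)\mapsto\gamma'_{u,v}(\bb)\operatorname{sgn}\psi(\bb,v)$ is a cylinder product on $A^j$, and its inner product with $g$ is $\int|\psi(\bb,v)|\,d\bb$. Integrating over $v$ gives $\|g\|_\square\gtrsim1$.
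\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

Let $[k]$ be the class of $H$ other than $Y$. By adding isolated vertices, we may assume that $k$ is even and $k\geq t$. Let $h$ be the number of vertices of $H$.

Suppose that the theorem fails for $H$. Apply Lemma \ref{lem:regular} with $c=10^{-5}$ and with values of $\alpha$ increasing to $1-1/t$. We obtain a sequence of $H$-free bipartite graphs $G$, with classes $X$ and $A$ of size $n\to\infty$, such that for $p=n^{-1/t}$ the maximum degree is at most $pn$ and $e(G)\gtrsim pn^2$. Give $X$ and $A$ the uniform probability measure, and let $\nu$ be equal to $1/p$ on edges and $0$ elsewhere. Then $\iint\nu\gtrsim1$, the average of $\nu$ along any row or column is at most $1$, and $w_s(\ba)=p^{t-s}|N(\ba)|$.

Call a set of $t$ vertices in one class of $G$ \emph{rich} if it has at least $h$ common neighbors, and \emph{poor} otherwise. Every set of $h$ vertices in one class has a poor subset. Otherwise we could place $[k]$ in this set and embed $Y$ greedily. The next claim combines this observation with a standard averaging argument.

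\begin{claim}\label{cl:tame}
The system $(X,A,\nu)$ is $t$-tame.
\end{claim}

\begin{proof}
If $\bx\in X^t$ and $|N(\bx)|\geq h$, then by averaging over $h$-element subsets, at least a $\binom ht^{-1}$ fraction of the $t$-element subsets of $N(\bx)$ are poor. A poor set lies in $N(\bx)$ for at most $h^t$ tuples $\bx$. Therefore $\sum_{\bx}|N(\bx)|^t=O(n^t)$, that is, $d(K_{t,t})=O(1)$.

The density of a subgraph $F\subset K_{t,t}$ is obtained by placing $\nu$ on some edges of $K_{t,t}$ and the constant $1$ on the others. Applying H\"older's inequality once for each class gives $d(F)\leq d(K_{t,t})^{e(F)/t^2}$; see also \cite{H10}.
\end{proof}

We next pass to a subgraph in which large codegrees are very rare. For a spanning subgraph $G'$ of $G$, let $\kappa'(x,y)$ be the number of common neighbors of $x,y\in X$ in $G'$, divided by $p^2n$.

\begin{claim}\label{cl:codegree}
There are a spanning subgraph $G'$ with $e(G')\gtrsim pn^2$ and a number $B\lesssim1$ such that the set $\{(x,y):\kappa'(x,y)>B\}$ has negligible measure.
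\end{claim}

\begin{proof}
Suppose not. A \emph{good $j$-star} is a tuple $(a,x_1,\dots,x_j)$ in which $a\in A$ and the $x_i$ are distinct neighbors of $a$, every $t$ of which form a rich set. We show by induction that there are $\gtrsim n(pn)^j$ good $j$-stars. For $j=h$ this is a contradiction, and for $j=1$ it is clear.

Let the number of good $j$-stars be $2\delta n(pn)^j$, where $\delta=n^{-\epsilon}\gtrsim1$. At least $\delta n$ vertices $a$ are the center of at least $\delta(pn)^j$ of them. For such a vertex $a$, join $\bu\in N(a)^{j-1}$ to $x\in N(a)$ if $(a,\bu,x)$ is good. This bipartite graph has density at least $\delta$, and its classes have sizes at least $\delta(pn)^{j-1}$ and $\delta pn$. Apply Lemma \ref{lem:DRC} with $L=\lceil\epsilon^{-1/2}\rceil$, so that $\delta^L\gtrsim1$ and $\theta:=\delta n^{-2/L}\gtrsim1$. We obtain a set $U_a\subset N(a)$ of size $\gtrsim pn$ such that for any distinct $x,y\in U_a$, there are at least $\theta(pn)^{j-1}$ tuples $\bu$ for which both $(a,\bu,x)$ and $(a,\bu,y)$ are good.

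Let $G'$ join each such $a$ to $U_a$, and put $B=(1+j^th)/\theta$. Then $e(G')\gtrsim pn^2$ and $B\lesssim1$. By our assumption, there are $\gtrsim n^2$ pairs $x\neq y$ with $\kappa'(x,y)>B$. Consider one of them. The number of $(a,\bu)$ for which both $(a,\bu,x)$ and $(a,\bu,y)$ are good is at least
$$Bp^2n\cdot\theta(pn)^{j-1}=(1+j^th)\,p^{j+1}n^j .$$
The star $(a,\bu,x,y)$ is then good, unless $x$, $y$ and some $t-2$ entries of $\bu$ form a poor set. To count these exceptions, choose the positions and values of the $t-2$ entries, then the common neighbor $a$ of the poor set, and then the other entries. This gives at most
$$j^t\cdot n^{t-2}\cdot h\cdot(pn)^{j+1-t}=j^th\,p^{j+1}n^j$$
exceptions. Summing over the pairs, we get $\gtrsim p^{j+1}n^{j+2}=n(pn)^{j+1}$ good $(j+1)$-stars.
\end{proof}

Replace $G$ by $G'$, and increase $B$ so that $B\geq1$. As $\|\kappa\|_2,\|w_2\|_2\lesssim1$, the proportion of vertices $x$ with $\|\kappa(x,\cdot)\|_2>B$, or $a$ with $\|w_2(a,\cdot)\|_2>B$, is $\lesssim B^{-2}$. After a further increase of $B\lesssim1$, we can delete all edges at these vertices and keep $e(G)\gtrsim pn^2$. Deleting edges preserves tameness and does not increase $\kappa$ or $w_2$. So from now on
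\begin{equation}\label{eq:clean}
\|\kappa(x,\cdot)\|_2\leq B,\qquad\|w_2(a,\cdot)\|_2\leq B\qquad\text{for all $x$ and $a$},
\end{equation}
and, by the Cauchy--Schwarz inequality, the integral of $\kappa$ over $\{\kappa>B\}$ is negligible. Choose $\tau_0=n^{-c_0}$, with $c_0>0$ fixed, such that
\begin{equation}\label{eq:tail}
\tau_0^{-4k}\iint_{\kappa>B}\kappa\qquad\text{is negligible.}
\end{equation}
Call $\tau$ \emph{admissible} if $\tau=n^{-c}$ for a fixed $c\in(0,c_0]$.

Let $\nu=\sum_i\sigma_i\,e_i\otimes e'_i$ be the singular value decomposition, and put $\kappa_\tau=\sum_{\sigma_i>\tau}\sigma_i^2\,e_i\otimes e_i$. The bounds \eqref{eq:clean} say that $\sum_i\sigma_i^4e_i(x)^2$ and $\sum_i\sigma_i^4e_i'(a)^2$ are at most $B^2$. Hence
\begin{equation}\label{eq:sup}
\|\nu_\tau\|_\infty\leq B^2\tau^{-3},\qquad\|\kappa_\tau\|_\infty\leq B^2\tau^{-2}.
\end{equation}
Since $t\geq4$, Lemma \ref{lem:spectral} shows that $\|\kappa-\kappa_\tau\|_2=\|\nu-\nu_\tau\|_{S_4}^2$ is negligible for every admissible $\tau$.

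Let $\Pi_\tau$ be the orthogonal projection of $L^2(A)$ onto the span of the $e_i'$ with $\sigma_i>\tau$. We let it act on functions on $A^s$ in every coordinate. For $\phi:X\to[-1,1]$, put $w_s^\phi(\ba)=\int\phi(x)\nu(x,\ba)\,dx$. Then
\begin{equation}\label{eq:projection}
\Pi_\tau w^\phi_s(\ba)=\int\phi(x)\prod_{i=1}^s\nu_\tau(x,a_i)\,dx,\qquad\|\Pi_\tau w_s^\phi\|_2^2=\iint\phi(x)\phi(y)\kappa_\tau(x,y)^s\,dx\,dy .
\end{equation}

\begin{claim}\label{cl:converge}
If $\tau$ is admissible, then $\|\kappa_\tau\|_{2k}\lesssim1$. Moreover, $\|\Pi_{\tau_0}w_s^\phi-\Pi_\tau w_s^\phi\|_2$ is negligible for all $s\leq k$ and $\phi:X\to[-1,1]$.
\end{claim}

\begin{proof}
The kernel $\kappa-\kappa_\tau$ is positive semidefinite. By the Schur product theorem, so is the entrywise power $\kappa_\tau^{2k-1}$. Their inner product is therefore non-negative. Writing $z=\|\kappa_\tau\|_{2k}$, and using \eqref{eq:tail} and \eqref{eq:sup}, we get
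$$z^{2k}\leq\iint\kappa\,\kappa_\tau^{2k-1}\leq Bz^{2k-1}+1 .$$
Thus $z\leq B+1$. The two projections are nested, so by \eqref{eq:projection} the square of the norm in the second assertion is at most
$$\|\kappa_{\tau_0}^s-\kappa_\tau^s\|_1\leq s\,\|\kappa_{\tau_0}-\kappa_\tau\|_2\big(\|\kappa_{\tau_0}\|_{2k}^{s-1}+\|\kappa_\tau\|_{2k}^{s-1}\big),$$
which is negligible.
\end{proof}

We can now prove the counting lemma.

\begin{claim}\label{cl:count}
There is a fixed $\eta>0$ with the following property. Let $\phi:X\to[-1,1]$, and for each $I\subset[t]$ with $|I|\leq t-2$, let $g_I:A^I\to[-1,1]$. Then
$$\Big|\Big\langle w_t^\phi-\Pi_{\tau_0}w_t^\phi,\ \prod_Ig_I(\ba_I)\Big\rangle\Big|\leq n^{-\eta}.$$
\end{claim}

\begin{proof}
Suppose not. Then for some $\phi$ and $g_I$, the function $\Delta=w_t^\phi-\Pi_{\tau_0}w_t^\phi$ satisfies $|\langle\Delta,\prod_Ig_I\rangle|\gtrsim1$. Consider the families $\mathcal{I}$ of sets of size at most $t-2$ that contain all singletons and are closed under taking subsets. Choose a minimal one for which such a correlation can be achieved with a product over $I\in\mathcal{I}$. Let $J$ be a largest member of $\mathcal{I}$, and put $j=|J|$.

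Suppose first that $j\geq2$. Put
$$F=\prod_{I\in\mathcal{I}\setminus\{J\}}g_I,\qquad g(\ba_J)=\int\Delta(\ba)F(\ba)\,d\ba_{[t]\setminus J}.$$
Then $\|g\|_2\geq|\langle g,g_J\rangle|\gtrsim1$ and $\|g\|_2\leq\|\Delta\|_2\leq\|w_t\|_2\lesssim1$. For any value of $\ba_{[t]\setminus J}$, the function $F$ is a cylinder product on $A^J$, because no other member of $\mathcal{I}$ contains $J$. Since
$$\|g\|_2^2=\langle w_t^\phi,gF\rangle-\langle\Pi_{\tau_0}w_t^\phi,gF\rangle,$$
one of the two terms on the right is $\gtrsim1$ in absolute value. We show that $\|g\|_\square\gtrsim1$ in both cases.

If it is the first term, then for each $x$ choose $\ba_{[t]\setminus J}$ to maximize the absolute value of $\int\nu(x,\ba_J)g(\ba_J)F(\ba)\,d\ba_J$. As the row averages of $\nu$ are at most $1$, this produces a local mixture $D$ on $A^J$ with $\langle g,D\rangle\geq|\langle w_t^\phi,gF\rangle|\gtrsim1$. Since $j+2\leq t$, Lemma \ref{lem:local} gives $\|g\|_\square\gtrsim1$.

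If it is the second term, then Claim \ref{cl:converge}, \eqref{eq:sup} and \eqref{eq:projection} show that for every admissible $\tau$,
$$1\lesssim|\langle\Pi_\tau w_t^\phi,gF\rangle|\lesssim\tau^{-3t}\|g\|_\square .$$
The exponent of $\tau$ can be taken arbitrarily close to zero, so again $\|g\|_\square\gtrsim1$.

Thus $g_J$ can be replaced by a product of functions of proper subsets of $J$, which contradicts the minimality of $\mathcal{I}$.

Therefore $j=1$, and we may write the product as $\prod_{i=1}^tg_i(a_i)$. Let
$$r_i(x)=\int\nu(x,a)g_i(a)\,da,\qquad r_i'(x)=\int\nu_{\tau_0}(x,a)g_i(a)\,da .$$
Then $|r_i|\leq1$ and $\|r_i-r_i'\|_2\leq\tau_0$. By \eqref{eq:projection} and Claim \ref{cl:converge}, also
$$\|r_i'\|_{2t}^{2t}=\langle\Pi_{\tau_0}w_{2t},g_i^{\otimes2t}\rangle\leq\|\kappa_{\tau_0}\|_{2t}^t\lesssim1 .$$
Telescoping and applying H\"older's inequality, we get
$$\Big|\Big\langle\Delta,\prod_ig_i\Big\rangle\Big|\leq\Big\|\prod_ir_i-\prod_ir'_i\Big\|_1\lesssim\tau_0,$$
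a contradiction.
\end{proof}

Choose an admissible $\tau_1$ such that $\tau_1^{-6k}n^{-\eta}$ is negligible, and define
$$\lambda=\Pi_{\tau_1}w_k .$$
As $k$ is even, $\|\lambda\|_2^2=\|\kappa_{\tau_1}\|_k^k$. This is $\lesssim1$ by Claim \ref{cl:converge}. It is also $\gtrsim1$, because the largest singular value of $\nu$ is at least $\iint\nu\gtrsim1$. We will find the required $k$-tuple in the support of $\lambda$.

For $S\subset[k]$ and an admissible $\tau\geq\tau_1$, let
$$\lambda_S(\ba)=\int\prod_{i\in S}\nu(x,a_i)\prod_{i\notin S}\nu_\tau(x,a_i)\,dx,\qquad\lambda'_S(\ba)=\int\prod_{i\in S}\nu_{\tau_0}(x,a_i)\prod_{i\notin S}\nu_\tau(x,a_i)\,dx .$$
Both $\lambda$ and $\lambda'_S$ are orthogonal projections of $\Pi_{\tau_0}w_k$ onto subspaces that contain $\Pi_\tau w_k$. So Claim \ref{cl:converge} and \eqref{eq:sup} give
\begin{equation}\label{eq:hybrid}
\|\lambda'_S-\lambda\|_2\ \text{ is negligible},\qquad|\lambda_S(\ba)|\leq(B^2\tau^{-3})^k\,w_{|S|}(\ba_S),
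\end{equation}
where $w_0=1$. Recall that the faces are the neighborhoods of the vertices of $Y$ of degree $t$.

\begin{claim}\label{cl:faces}
Let $Q$ be the set of $\ba\in A^k$ such that $\ba_S$ has a common neighbor for every face $S$. Then $\|\lambda1_Q\|_2\gtrsim1$.
\end{claim}

\begin{proof}
We impose the faces one at a time. Let $\Phi$ be the indicator function of the conditions imposed so far, and suppose that $\|\lambda\Phi\|_2\gtrsim1$. This holds at the start, when $\Phi=1$. Let $S$ be the next face, let $\Phi'$ be the indicator function after $S$ is imposed, and let $\tau\geq\tau_1$ be admissible.

Fix the coordinates outside $S$. Then $\lambda_S-\lambda_S'$ has the form $(B^2\tau^{-3})^{k-t}(w_t^\phi-\Pi_{\tau_0}w_t^\phi)$ for some $\phi:X\to[-1,1]$. Every other face meets $S$ in at most $t-2$ elements, so $\Phi$ is a product of indicator functions of at most $t-2$ coordinates each. By \eqref{eq:projection}, $\lambda$ is an average of products of $k$ functions of one coordinate, each bounded by $B^2\tau_1^{-3}$. Therefore Claim \ref{cl:count} gives
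$$|\langle\lambda_S-\lambda_S',\lambda\Phi\rangle|\lesssim\tau_1^{-6k}n^{-\eta},$$
which is negligible. Together with \eqref{eq:hybrid}, this shows that $\langle\lambda_S,\lambda\Phi\rangle$ differs from $\|\lambda\Phi\|_2^2$ by a negligible amount. But $\lambda_S$ vanishes unless $\ba_S$ has a common neighbor, so
$$1\lesssim\langle\lambda_S,\lambda\Phi\rangle=\langle\lambda_S,\lambda\Phi'\rangle\lesssim\tau^{-3k}\|w_t\|_2\|\lambda\Phi'\|_2\lesssim\tau^{-3k}\|\lambda\Phi'\|_2 .$$
This holds for $\tau=n^{-c}$ with arbitrarily small fixed $c>0$. Hence $\|\lambda\Phi'\|_2\gtrsim1$.
\end{proof}

\begin{claim}\label{cl:exceptions}
The quantity $\|\lambda1_E\|_2$ is negligible if
\begin{enumerate}
\item[(i)] $E\subset A^k$ has negligible measure, or
\item[(ii)] $E=\{\ba:|N(\ba_T)|<h\}$ for some $T\subset[k]$ of size $t-1$.
\end{enumerate}
\end{claim}

\begin{proof}
For (i), use \eqref{eq:hybrid} with $S=\emptyset$. We have $\lambda_\emptyset=\lambda'_\emptyset$ and $\|\lambda_\emptyset\|_\infty\lesssim\tau^{-3k}$. So $\|\lambda_\emptyset1_E\|_2$ is negligible if the exponent of $\tau$ is close enough to zero.

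For (ii), note that $\|\kappa-\kappa_{\tau_0}\|_2$ is negligible, while $\|\kappa\|_t\lesssim1$ and $\|\kappa_{\tau_0}\|_t\lesssim1$. By interpolation, $\|\kappa-\kappa_{\tau_0}\|_{t-1}$ is negligible, and hence so is $\|\kappa^{t-1}-\kappa_{\tau_0}^{t-1}\|_1$. As $\lambda_T'$ is an orthogonal projection of $\lambda_T$,
$$\|\lambda_T-\lambda_T'\|_2^2=\iint\big(\kappa^{t-1}-\kappa_{\tau_0}^{t-1}\big)\kappa_\tau^{k-t+1}\lesssim\tau^{-2k}\|\kappa^{t-1}-\kappa_{\tau_0}^{t-1}\|_1 .$$
On $E$ we have $w_{t-1}(\ba_T)<hp$, so $\|\lambda_T1_E\|_2\lesssim\tau^{-3k}p$ by \eqref{eq:hybrid}. If the exponent of $\tau$ is close enough to zero, both bounds are negligible, and (ii) follows from \eqref{eq:hybrid}.
\end{proof}

The tuples in $A^k$ with a repeated coordinate have measure $O(1/n)$. Those in which some $t+1$ coordinates have a common neighbor have measure $O(np^{t+1})=O(p)$. So by Claims \ref{cl:faces} and \ref{cl:exceptions}, there is $\ba\in Q$ with distinct coordinates, such that no $t+1$ coordinates have a common neighbor and every $t-1$ coordinates have at least $h$ common neighbors.

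Map $i\in[k]$ to $a_i$, and map the vertex of $Y$ whose neighborhood is the face $S$ to a common neighbor of $\ba_S$. These images are distinct, since the union of two faces has at least $t+1$ elements. Each remaining vertex of $Y$ has degree at most $t-1$, so there are at least $h$ candidates for its image, and these vertices can be embedded greedily. This is a copy of $H$ in $G$. The contradiction proves Theorem \ref{thm:main}. \qed

\section{Concluding remarks}

Our argument also covers some hypergraphs with larger intersections. The next statement includes all $t$-partite hypergraphs, which map homomorphically to a single edge.

\begin{theorem}
Let $t\geq4$, and let $\mathcal{H}$ be a $t$-uniform hypergraph without repeated edges. Suppose that $\mathcal{H}$ has a homomorphism to a $t$-uniform hypergraph $\mathcal{S}$ in which any two edges share at most $t-2$ vertices. Then $\ex(n,\mathcal{H}')=O(n^{2-1/t-\mu})$ for some $\mu>0$.
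\end{theorem}

\begin{proof}
Claims \ref{cl:tame} and \ref{cl:codegree} use only that the forbidden graph has degrees at most $t$ on one side. So we may run the proof above on an $\mathcal{H}'$-free graph, with $[k]=V(\mathcal{S})$ and with the edges of $\mathcal{S}$ as faces. By Claims \ref{cl:faces} and \ref{cl:exceptions}(i), the set $Q$ has measure $\delta\gtrsim1$.

Let $s=|V(\mathcal{H})|$, and choose $s$ independent random vertices of $A$ for each $i\in[k]$. Applying Jensen's inequality once in each coordinate, we see that all $s^k$ transversals lie in $Q$ with probability at least $\delta^{s^k}\gtrsim1$. The probability that two of the chosen vertices coincide, or that $t+1$ of them have a common neighbor, is negligible. Any outcome with the first property and neither of the other two gives a copy of $\mathcal{H}'$.
\end{proof}

The bound $t-2$ enters through Lemma \ref{lem:local}, which requires $(j+2)$-tameness. This cannot be relaxed to $(j+1)$-tameness, already for $j=2$. Let $q$ be an odd prime power and $X=A=\mathbb{F}_q^3$. Join $x$ to $a$ if $a-x=\xi(1,s,s^2)$ for some $\xi\neq0$ and some $s$, and let $\nu$ be $q$ times the adjacency function. A direct count gives $d(K_{3,3})=O(1)$, so the system is $3$-tame. Let $\chi$ be the quadratic character, and let
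$$g(a,b)=\chi\big((a_2-b_2)^2-(a_1-b_1)(a_3-b_3)\big).$$
The Fourier coefficients of $g$ are $O(1/q)$, so $\|g\|_\square=O(1/q)$. However, if $a$ and $b$ are neighbors of $x$ with parameters $(\xi,s)$ and $(\xi',s')$, then the argument of $\chi$ equals $\xi\xi'(s-s')^2$. So $g(a,b)=\chi(\xi)\chi(\xi')$ for almost all pairs in $N(x)$, and $g$ has correlation $1-o(1)$ with a local mixture.

Thus, at least for $t=3$, a proof of Conjecture \ref{conj:CL} for subdivisions of complete $t$-uniform hypergraphs cannot rule out this kind of structure using only the bound on the number of copies of $K_{t,t}$. These subdivisions are the natural next case. It would also be interesting to obtain a reasonable explicit value of $\mu$ in Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AKS03} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003), 477--494.

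\bibitem{ARS99} N. Alon, L. R\'onyai and T. Szab\'o, Norm-graphs: variations and applications, \emph{J. Combin. Theory Ser. B} 76 (1999), 280--290.

\bibitem{CFZ14} D. Conlon, J. Fox and Y. Zhao, Extremal results in sparse pseudorandom graphs, \emph{Adv. Math.} 256 (2014), 206--290.

\bibitem{CJL21} D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, \emph{Combinatorica} 41 (2021), 465--494.

\bibitem{CL21} D. Conlon and J. Lee, On the extremal number of subdivisions, \emph{Int. Math. Res. Not.} (2021), 9122--9145.

\bibitem{FS11} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{F91} Z. F\"uredi, On a Tur\'an type problem of Erd\H{o}s, \emph{Combinatorica} 11 (1991), 75--79.

\bibitem{G07} W. T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, \emph{Ann. of Math.} 166 (2007), 897--946.

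\bibitem{H10} H. Hatami, Graph norms and Sidorenko's conjecture, \emph{Israel J. Math.} 175 (2010), 125--150.

\bibitem{J19} O. Janzer, Improved bounds for the extremal number of subdivisions, \emph{Electron. J. Combin.} 26 (2019), Paper 3.3.

\bibitem{JS24} O. Janzer and B. Sudakov, On the Tur\'an number of the hypercube, arXiv:2211.02015.

\bibitem{JMTZ} Z. Jin, A. Milojevi\'c, I. Tomon and S. Zhang, From small eigenvalues to large cuts, and Chowla's cosine problem, arXiv:2509.03490.

\bibitem{KRS96} J. Koll\'ar, L. R\'onyai and T. Szab\'o, Norm-graphs and bipartite Tur\'an numbers, \emph{Combinatorica} 16 (1996), 399--406.

\bibitem{KST54} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{ST20} B. Sudakov and I. Tomon, Tur\'an number of bipartite graphs with no $K_{t,t}$, \emph{Proc. Amer. Math. Soc.} 148 (2020), 2811--2818; arXiv:1910.11048.

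\end{thebibliography}

\end{document}
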